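\documentclass[a4paper,12pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\mat}[4]{\begin{pmatrix}#1&#2\\#3&#4\end{pmatrix}}

\title[A converse theorem without twists]{A converse theorem without twists for unitary representations of $\mathrm{GL}_2^+(\Q)$.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Conrey and Farmer proposed to deduce modularity from one functional equation and an Euler product, by manipulating the corresponding relations in the group ring of $\mathrm{GL}_2^+(\Q)$. This has been carried out for finitely many levels. We prove that, at every level, these relations force modularity in every unitary representation, provided that the Euler product is tempered and its coefficients at primes have positive mean square. The degree of the Euler factors is not prescribed. It follows that the modular relations lie in the $C^*$-closure of the ideal of Conrey and Farmer. We also show that they need not lie in the ideal itself.
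\end{abstract}

\section{Introduction}
In \cite{CF}, Conrey and Farmer replace the twists in Weil's converse theorem \cite{Weil} by an Euler product, for certain small levels. They read the functional equation and the Euler factors as elements of a group ring, and try to derive invariance under $\Gamma_0(N)$ from them. Further levels are treated in \cite{CFOS,Zhang}, and a linear version of the problem is studied in \cite{BBB}. Farmer, Koutsoliotas and Lemurell \cite{FKL} conjecture that twists are never needed. Booker, Lee and Zubrilina \cite{BLZ} obtain this for $N\le 36$ with $N\neq 29,31$, and for general $N$ they show that there are only finitely many solutions of a given weight and growth rate.

Here we ask whether the relations of Conrey and Farmer force modularity at every level. For Euler products of positive mean square, the answer is yes in unitary representations and no in general representations. The conjecture of \cite{FKL} concerns one particular representation, on holomorphic functions, and we do not settle it.

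Let $G=\mathrm{GL}_2^+(\Q)$. By a \emph{unitary representation} we mean a Hilbert space $V$ with a right action $v\mapsto v|g$ of $G$ by unitary operators, in which positive scalar matrices act trivially. We extend the action to the group ring. Put
\[
P^x=\mat1x01,\qquad D_r=\mat r001,\qquad H_N=\mat0{-1}N0,\qquad E_p=\frac1p\sum_{j=0}^{p-1}P^{j/p},
\]
and $P=P^1$. Let $R$ be a polynomial with $R(0)=1$. We say that a vector $v$ fixed by $P$ \emph{has Euler factor $1/R$ at the prime $p$} if
\begin{equation}\label{euler}
v|(1-E_p)=v|R(p^{-1/2}D_p).
\end{equation}
For $f(z)=\sum_{n\ge1}a_nn^{(k-1)/2}e^{2\pi inz}$ and the slash operator of weight $k$, this says that
\[
\sum_{n\ge1} a_nn^{-s}=R(p^{-s})^{-1}\sum_{p\nmid n}a_nn^{-s}.
\]
Hecke's functional equation of level $N$ implies that $f|H_N$ is also fixed by $P$.

Our main result is as follows.

\begin{thm}\label{main}
Fix positive integers $N,d$ and a set $\cP$ of primes. For $p\in\cP$ let
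\[
R_p(x)=\prod_{i=1}^d(1-\alpha_{p,i}x),\qquad |\alpha_{p,i}|\le1,\qquad a_p=\sum_{i=1}^d\alpha_{p,i},
\]
and suppose that
\begin{equation}\label{meansq}
\limsup_{x\to\infty}\frac1{\log\log x}\sum_{p\in\cP,\ p\le x}\frac{|a_p|^2}p>0 .
\end{equation}
Let $v$ be a nonzero vector in a unitary representation. Suppose that $v$ and $v|H_N$ are fixed by $P$, and that $v$ has Euler factor $1/R_p$ at every $p\in\cP$.

Then both of the following hold:\\
(i) $v$ is fixed by $\Gamma_1(N)$.\\
(ii) For each $p\in\cP$ with $p\nmid N$ we have $R_p(x)=1-a_px+\xi_px^2$ with $|\xi_p|=1$, and $v|\sigma=\xi_pv$ for every $\sigma\in\Gamma_0(N)$ whose lower right entry is congruent to $p$ modulo $N$.
\end{thm}

\begin{rem}
Suppose that a series $f$ as above, with coefficients of polynomial growth, satisfies Hecke's functional equation and has these Euler factors. Then $f\in M_k(\Gamma_1(N))$ as soon as the span of the functions $f|g$, $g\in G$, carries some $G$-invariant inner product. Indeed, Theorem \ref{main} applies to the completion, and holomorphy at the cusps follows from \cite[Proposition 1.2.4]{DS}. For a cusp form, the Petersson product is such an inner product. We do not know how to construct one from the functional equation, nor how to remove \eqref{meansq}.
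\end{rem}

Let $\overline G$ be $G$ modulo positive scalars, and let $|\varepsilon|=1$. Let $\mathfrak a$ be the right ideal of $\C[\overline G]$ generated by
\[
P-1,\qquad H_N-\varepsilon,\qquad 1-E_p-R_p(p^{-1/2}D_p)\quad(p\in\cP).
\]
The relations that follow formally from the functional equation and the Euler product are the elements of $\mathfrak a$.

\begin{thm}\label{closure}
Let $R_p$ be as in Theorem \ref{main}. For every $\gamma\in\Gamma_1(N)$, the element $\gamma-1$ lies in the closure of $\mathfrak a$ in the full group $C^*$-algebra of $\overline G$. If $\cP$ contains every $p\nmid N$, and $R_p(x)=1-a_px+x^2$ for these $p$, then the same holds for every $\gamma\in\Gamma_0(N)$.
\end{thm}

\begin{thm}\label{failure}
Let $h$ be a normalized newform of weight $2$ on $\Gamma_0(N)$, with $h|H_N=\varepsilon h$. Let $\cP$ be the set of all primes, and let $1/R_p$ be the Euler factors of its $L$-function in the analytic normalization. Then the $R_p$ satisfy the hypotheses of Theorem \ref{main}, but $\gamma-1\notin\mathfrak a$ for some $\gamma\in\Gamma_1(N)$.
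\end{thm}

\begin{rem}
This does not conflict with \cite{CF}, which also uses the fact that a holomorphic function of nonzero weight fixed by an elliptic element of infinite order must vanish. Theorem \ref{failure} shows that some input beyond the relations is already unavoidable at $N=11$.
\end{rem}

The proof of Theorem \ref{main} runs as follows. For a prime $q\equiv1\pmod N$, the additive twist by $1/q$ satisfies a functional equation automatically. This observation, and the reduction to such primes in Section \ref{proof}, are used by Booker \cite{Booker} and M.~Farmer \cite{Farmer}, who assume functional equations for the character twists. We instead deduce those equations. The additive twist is a sum of character twists, and the Euler product makes their spectral measures for the diagonal subgroup mutually singular. The one equation therefore splits into $q-1$ separate ones.

In Sections \ref{eulersec}--\ref{proof}, the vector $v$ is as in Theorem \ref{main} and $\|v\|=1$.

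\section{Analysis of the Euler product.}\label{eulersec}
We use throughout the identity
\begin{equation}\label{comm}
D_rP^x=P^{rx}D_r .
\end{equation}
Let $V^P$ be the subspace fixed by $P$. On $V^P$ the operators $E_p$ are commuting orthogonal projections, and $E_p$ projects onto the vectors fixed by $P^{1/p}$. For a positive integer $n$, \eqref{comm} shows that $D_n$ maps $V^P$ into itself. If $p\mid n$ then $D_n$ maps $V^P$ into the range of $E_p$. If $p\nmid n$ then $D_n$ commutes with $E_p$ on $V^P$.

For $p\in\cP$ put $F_p(z)=1/R_p(p^{-1/2}z)$. Its power series converges absolutely on $|z|=1$, so $F_p(D_p)$ is a bounded operator. For a finite set $S\subset\cP$, put $v_S=v|\prod_{p\in S}(1-E_p)$. By \eqref{euler} and the commutation rules above, $v_S=v|\prod_{p\in S}R_p(p^{-1/2}D_p)$. Hence
\begin{equation}\label{expand}
v=v_S\Big|\prod_{p\in S}F_p(D_p).
\end{equation}

Fix a prime $q$. Let $A$ be the group of positive rationals prime to $q$, and let $\Omega$ be its dual group. A point $z\in\Omega$ is determined by the numbers $z_p=z(p)$, $p\ne q$, on the unit circle. Each $w\in V$ has a \emph{spectral measure} $\mu_w$ on $\Omega$, characterized by
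\[
\Big\|\sum_r\beta_r\,w|D_r\Big\|^2=\int_\Omega\Big|\sum_r\beta_rz(r)\Big|^2\,d\mu_w(z)
\]
for finite sums over $r\in A$. By the spectral theorem, $\mu_{w+w'}\le2\mu_w+2\mu_{w'}$, and vectors with mutually singular spectral measures are orthogonal.

A Dirichlet character $\chi$ modulo $q$ is a point of $\Omega$. For a measure $\nu$ on $\Omega$, we write $\chi\nu$ and $\check\nu$ for its images under $z\mapsto\chi z$ and $z\mapsto\overline z$. Put $\mu=\mu_v$, which is a probability measure.

\begin{lem}\label{product}
Under $\mu$, the coordinates $z_p$ with $p\in\cP\setminus\{q\}$ are independent, and $z_p$ has mean
\[
m_p=\overline{a_p}\,p^{-1/2}+O_d(p^{-1}).
\]
\end{lem}

\begin{proof}
Let $S\subset\cP\setminus\{q\}$ be finite, and let $m\neq n$ be positive integers composed of primes in $S$. We claim that $v_S|D_m$ and $v_S|D_n$ are orthogonal. By unitarity we may assume that $m$ and $n$ are coprime, and by symmetry that some $p\in S$ divides $m$. Then $E_p$ fixes $v_S|D_m$ and annihilates $v_S|D_n$, which proves the claim.

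It follows that the image of $\mu_{v_S}$ under $z\mapsto(z_p)_{p\in S}$ is a multiple of Haar measure. By \eqref{expand}, the image of $\mu$ is a multiple of $\prod_{p\in S}|F_p(z_p)|^2\,dz_p$, where $dz_p$ is the Haar probability measure on the circle. This proves independence. On the circle,
\[
|F_p(z)|^2=1+p^{-1/2}(a_pz+\overline{a_pz})+O_d(p^{-1}),
\]
and $\int|F_p|^2\ge|F_p(0)|^2=1$. The estimate for $m_p=\int z|F_p|^2\big/\int|F_p|^2$ follows.
\end{proof}

The next lemma rests on an elementary case of Kakutani's theorem on product measures \cite{Kakutani}, which we prove directly.

\begin{lem}\label{singular}
For every sufficiently large prime $q$, the measures $\chi\mu$, with $\chi$ running over the characters modulo $q$, are pairwise mutually singular.
\end{lem}

\begin{proof}
We first show that, apart from finitely many $q$, every non-principal $\chi$ modulo $q$ satisfies
\begin{equation}\label{diverge}
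\sum_{p\in\cP}\frac{|1-\chi(p)|^2|a_p|^2}p=\infty .
\end{equation}
Suppose that \eqref{diverge} fails for non-principal characters $\chi_1,\dots,\chi_r$ to distinct prime moduli $q_1,\dots,q_r$. Each $\chi_i$ takes finitely many values, so $\sum|a_p|^2/p$ converges over the $p\in\cP$ at which some $\chi_i(p)\ne1$. The remaining primes lie in a subgroup of $(\Z/q_1\cdots q_r\Z)^\times$ of index at least $2^r$. Since $|a_p|\le d$, Mertens' theorem in arithmetic progressions shows that the left side of \eqref{meansq} is at most $d^22^{-r}$. Hence $r$ is bounded.

It now suffices to show that \eqref{diverge} makes $\mu$ and $\chi\mu$ mutually singular. Put $t_p=(1-\chi(p))m_p$, and
\[
Y_x(z)=\sum_{p\le x}\overline{t_p}\,z_p,\qquad B_x=\sum_{p\le x}|t_p|^2,
\]
where $p$ runs over $\cP\setminus\{q\}$. By Lemma \ref{product} and \eqref{diverge}, $B_x\to\infty$.

The $z_p$ are independent under both measures, with means $m_p$ under $\mu$ and $\chi(p)m_p$ under $\chi\mu$. So the two means of $Y_x$ differ by $B_x$, and both variances are at most $B_x$. Consider the set where $Y_x$ lies at distance less than $B_x/2$ from its mean under $\mu$. By Chebyshev's inequality, this set has $\mu$-measure at least $1-4/B_x$ and $\chi\mu$-measure at most $4/B_x$. Letting $x\to\infty$ completes the proof.
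\end{proof}

\section{Analysis of the twists.}
For $w\in V^P$ and a character $\chi$ modulo $q$, possibly principal, put
\[
w_\chi=w|K_\chi,\qquad K_\chi=\sum_{a=1}^{q-1}\chi(a)P^{a/q}.
\]

\begin{lem}\label{shift}
(i) For $w\in V^P$ we have $\mu_{w_\chi}\le q^2\,\chi\mu_w$.\\
(ii) For $w\in V$ and $M\ge1$, the vectors $w|H_M$ and $w|H_M^{-1}$ have spectral measure $\check\mu_w$.
\end{lem}

\begin{proof}
(i) Let $n$ be a positive integer prime to $q$. Since $w$ is fixed by $P$, we may substitute $a\equiv nb\pmod q$ in the definition of $w_\chi$. By \eqref{comm},
\[
w_\chi|D_n=\sum_{b=1}^{q-1}\chi(nb)\,w|P^{nb/q}D_n=\chi(n)\,w|D_nK_\chi .
\]
The operator $K_\chi$ has norm at most $q$. So if $\phi(z)=\sum\beta_nz(n)$ is a finite sum over such integers $n$, then
\[
\int|\phi(z)|^2\,d\mu_{w_\chi}(z)\le q^2\int|\phi(\chi z)|^2\,d\mu_w(z).
\]
Every trigonometric polynomial on $\Omega$ has the same modulus as some such $\phi$, as we see by clearing denominators. The functions $|\phi|^2$ are therefore uniformly dense among the non-negative continuous functions on $\Omega$, and (i) follows.

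(ii) Conjugation by $H_M^{\pm1}$ takes $D_r$ to $rD_{1/r}$, and the scalar $r$ acts trivially.
\end{proof}

Write $L^x=\mat10{Nx}1$ and $L=L^1$, and put $u=v|H_N$. Since $u$ is fixed by $P$ and $H_NPH_N^{-1}=L^{-1}$, the vector $v$ is fixed by $L$.

\begin{lem}\label{key}
Let $q\equiv1\pmod N$ be a sufficiently large prime. Then $v$ is fixed by every element of $\Gamma_0(N)$ whose upper left entry is $q$.
\end{lem}

\begin{proof}
Such an element has the form
\[
\gamma=\mat q{-a}{-Nb}c,\qquad qc-Nab=1 .
\]
Put $H=H_{Nq^2}$. As in \cite{Weil}, multiplying out gives
\[
\gamma P^{a/q}=\mat q0{-Nb}{1/q}=q\,H_NP^{b/q}H^{-1}.
\]
For $a\in(\Z/q\Z)^\times$, let $b$ be determined by $Nab\equiv-1\pmod q$, and define
\[
\delta(a)=v|P^{a/q}-u|P^{b/q}H^{-1}.
\]
This is well defined because $u,v\in V^P$. The matrix identity shows that
\begin{equation}\label{defect}
\delta(a)=(v-v|\gamma)|P^{a/q},
\end{equation}
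so we must prove that $\delta$ vanishes identically.

The matrix
\[
\mat q{-1}{1-q}1=P^{-1}L^{-(q-1)/N}
\]
fixes $v$. By \eqref{defect}, $\delta(1)=0$.

For each character $\chi$ modulo $q$, put $\delta_\chi=\sum_a\chi(a)\delta(a)$. Since $\chi(a)=\overline\chi(-Nb)$, we have
\[
\delta_\chi=v_\chi-\overline\chi(-N)\,u_{\overline\chi}|H^{-1}.
\]
We apply Lemma \ref{shift} to both terms. The spectral measure of $v_\chi$ is at most $q^2\chi\mu$. The spectral measure of $u$ is $\check\mu$, so that of $u_{\overline\chi}$ is at most $q^2\,\overline\chi\check\mu$, and that of $u_{\overline\chi}|H^{-1}$ is at most $q^2\chi\mu$. Therefore
\[
\mu_{\delta_\chi}\le4q^2\,\chi\mu .
\]
By Lemma \ref{singular}, the vectors $\delta_\chi$ are pairwise orthogonal. On the other hand,
\[
\sum_\chi\delta_\chi=(q-1)\,\delta(1)=0 .
\]
Hence every $\delta_\chi$ is zero, and Fourier inversion gives $\delta(a)=0$ for all $a$.
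\end{proof}

\begin{rem}
The Euler product enters Lemma \ref{key} only through Lemma \ref{singular}. So the lemma holds for every vector fixed by $P$ and $L$ whose spectral measure is singular to its translates by the non-principal characters modulo $q$.
\end{rem}

\section{Proof of theorem \ref{main}.}\label{proof}
\begin{proof}
(i) Let $\gamma\in\Gamma_1(N)$. Multiplying $\gamma$ on the left by powers of $P$ or $L$ does not change $v|\gamma$. After replacing $\gamma$ by $L\gamma$ if necessary, we may assume that its first column is $(m,n)^{t}$ with $n\neq0$. The upper left entry of $P^j\gamma$ is then $m+jn$, which is congruent to $1$ modulo $N$. As $m$ and $n$ are coprime, Dirichlet's theorem lets us choose $j$ so that this entry is an arbitrarily large prime. Lemma \ref{key} now gives $v|\gamma=v$.

(ii) Fix $p$ and $\sigma$ as in the statement. We use a form of Ihara's lemma. Let
\[
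\Lambda=\Big\{\lambda\in\SL_2(\Z[1/p]):\ \lambda\equiv\mat1{*}01\pmod N\Big\},
\]
a group normalized by $\sigma$.

We first show that $\Gamma_1(N)$ and $L^{1/p}$ generate $\Lambda$. Let $\Lambda'\subset\Lambda$ be the group that they generate. Since $p\nmid N$, the closure of $\Lambda'$ in $\SL_2(\Q_p)$ contains $\SL_2(\Z_p)$. It also contains $L^x$ for $x\in p^{-1}\Z_p$ and $P^y$ for $y\in p\Z_p$, and these generate $D_p\SL_2(\Z_p)D_p^{-1}$. These two conjugate subgroups generate $\SL_2(\Q_p)$ \cite[II.1.4]{Serre}, so $\Lambda'$ is dense. As $\SL_2(\Z_p)$ is open and $\Lambda\cap\SL_2(\Z_p)=\Gamma_1(N)$, we get $\Lambda=\Lambda'\Gamma_1(N)=\Lambda'$.

Next, $v$ is orthogonal to every vector $w$ fixed by $\Lambda$. Indeed, $w$ is fixed by $P^x$ for all $x\in\Z[1/p]$. By \eqref{comm} the same is true of $w|D_{p^{-j}}$, which therefore lies in the range of $E_p$. Since $E_p$ annihilates $v_{\{p\}}$, the vector $v_{\{p\}}|D_{p^j}$ is orthogonal to $w$ for every $j\ge0$. Now apply \eqref{expand} with $S=\{p\}$. Because $\sigma$ normalizes $\Lambda$, the vector $v|\sigma$ is also orthogonal to every such $w$.

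By (i) and the coset decomposition for the Hecke operator at $p$ \cite[Proposition 5.2.1]{DS}, the vector
\[
v'=\sum_{j=0}^{p-1}v\Big|\mat1j0p+v|\sigma D_p
\]
is fixed by $\Gamma_1(N)$. Applying $D_p$ gives
\[
v'|D_p=p\,v|E_p+v|\sigma D_{p^2}.
\]
Write $R_p(x)=1+\sum_{j\ge1}r_jx^j$, so that $r_1=-a_p$. Eliminating $v|E_p$ by \eqref{euler}, we obtain
\begin{equation}\label{old}
\sum_{j\ge1}w_j|D_{p^j}=0,
\end{equation}
where
\[
w_1=v'+r_1p^{1/2}v,\qquad w_2=r_2v-v|\sigma,\qquad w_j=r_jp^{1-j/2}v\quad(j\ge3).
\]
Each $w_j$ is fixed by $\Gamma_1(N)$, and only finitely many are nonzero.

Suppose that $w_j\ne0$ for some $j\ge2$, and take the largest such $j$. By \eqref{old},
\[
w_j=-\sum_{i<j}w_i|D_{p^{i-j}} .
\]
Since $D_rL^x=L^{x/r}D_r$, each term on the right is fixed by $L^{1/p}$. So $w_j$ is fixed by $\Lambda$, and hence is orthogonal to $v$ and $v|\sigma$. But $w_j$ lies in the span of these two vectors, which is a contradiction.

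Thus $r_j=0$ for $j\ge3$, and $v|\sigma=r_2v$. By unitarity $|r_2|=1$, and we take $\xi_p=r_2$.
\end{proof}

\section{Proof of theorems \ref{closure} and \ref{failure}.}
\begin{proof}[Proof of Theorem \ref{closure}]
Let $J$ be the closure of $\mathfrak a$, which is a closed right ideal of $C^*(\overline G)$. By \cite[Theorem 2.9.5]{Dixmier}, an element $x$ lies in $J$ provided that $\varphi(xx^*)=0$ for every state $\varphi$ which vanishes on $\{yy^*:y\in J\}$.

Let $\varphi$ be such a state. Give $\C[\overline G]$ the semi-inner product $\langle x,y\rangle=\varphi(xy^*)$, and let $V$ be the associated Hilbert space. Right multiplication makes $V$ a unitary representation. The class $v$ of the identity is a unit vector annihilated by $\mathfrak a$, so it satisfies the hypotheses of Theorem \ref{main}. Hence
\[
\varphi\big((\gamma-1)(\gamma-1)^*\big)=\|v|\gamma-v\|^2=0
\]
for $\gamma\in\Gamma_1(N)$, and $\gamma-1\in J$.

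Under the additional hypothesis, $\xi_p=1$ for all $p\nmid N$. Every reduced class modulo $N$ contains a prime, so part (ii) of Theorem \ref{main} shows that $v$ is fixed by $\Gamma_0(N)$, and we conclude in the same way.
\end{proof}

\begin{proof}[Proof of Theorem \ref{failure}]
Write $h(z)=\sum_{n\ge1}a_nn^{1/2}e^{2\pi inz}$. The $a_n$ are real. The Ramanujan bound holds in weight $2$, and $|a_p|\le1$ for $p\mid N$, so $R_p$ has the required form with $d=2$. The Rankin--Selberg $L$-function of $h$ has a simple pole at $s=1$, so $\sum_p a_p^2p^{-s}\sim\log\frac1{s-1}$ as $s\to1^+$. This implies \eqref{meansq}.

Let $G$ act on functions on the upper half plane in weight $0$, that is, by composition. Consider the Eichler integral
\[
I(z)=\sum_{n\ge1}a_nn^{-1/2}e^{2\pi inz},\qquad I'=2\pi i\,h .
\]
It is fixed by $P$ and satisfies \eqref{euler} with $R=R_p$ at every prime. These relations have real coefficients, so they also hold for $\operatorname{Im}I$.

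Since $h|H_N=\varepsilon h$ in weight $2$, with $\varepsilon=\pm1$, the function $I|H_N-\varepsilon I$ has derivative zero. Evaluating at the fixed point $i/\sqrt N$ of $H_N$ gives
\begin{equation}\label{period}
I|H_N-\varepsilon I=(1-\varepsilon)I(i/\sqrt N),
\end{equation}
which is real. So $\operatorname{Im}I$ is annihilated by $H_N-\varepsilon$, and therefore by all of $\mathfrak a$.

Suppose that $\gamma-1\in\mathfrak a$ for every $\gamma\in\Gamma_1(N)$. Then $\operatorname{Im}I$ is a harmonic function on $Y_1(N)$. It is bounded near each cusp because $h$ is a cusp form, so it extends harmonically to the compact curve $X_1(N)$ and is constant. This forces $h=0$, a contradiction.
\end{proof}

\begin{rem}
The constant in \eqref{period} equals $2\pi\int_0^\infty h(iy)\,dy$, the central value of the $L$-function of $h$. When this vanishes, as it does for one of the newforms of level $37$, the holomorphic function $I$ itself satisfies all the relations and is not modular. So the analogue of the conjecture of \cite{FKL} in weight $0$ is false. The function $I$ is a modular form of second order, and forms of this kind also occur in the experiments of \cite{FKL}.
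\end{rem}

\begin{thebibliography}{99}

\bibitem{BBB}
S.~Bettin, J.~W. Bober, A.~R. Booker, B.~Conrey, M.~Lee, G.~Molteni, T.~Oliver, D.~J. Platt and R.~S. Steiner, \emph{A conjectural extension of Hecke's converse theorem}, Ramanujan J. \textbf{47} (2018), 659--684.

\bibitem{Booker}
A.~R. Booker, \emph{A converse theorem without root numbers}, Mathematika \textbf{65} (2019), 862--873.

\bibitem{BLZ}
A.~R. Booker, M.~Lee and N.~Zubrilina, \emph{Towards a twistless converse theorem}, arXiv:2611.07921 (2026).

\bibitem{CF}
J.~B. Conrey and D.~W. Farmer, \emph{An extension of Hecke's converse theorem}, Internat. Math. Res. Notices (1995), no.~9, 445--463.

\bibitem{CFOS}
J.~B. Conrey, D.~W. Farmer, B.~E. Odgers and N.~C. Snaith, \emph{A converse theorem for $\Gamma_0(13)$}, J. Number Theory \textbf{122} (2007), 314--323.

\bibitem{DS}
F.~Diamond and J.~Shurman, \emph{A first course in modular forms}, Graduate Texts in Mathematics 228, Springer, 2005.

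\bibitem{Dixmier}
J.~Dixmier, \emph{$C^*$-algebras}, North-Holland, 1977.

\bibitem{FKL}
D.~W. Farmer, S.~Koutsoliotas and S.~Lemurell, \emph{Modular forms and $L$-functions with a partial Euler product}, J. Ramanujan Math. Soc. \textbf{23} (2008).

\bibitem{Farmer}
M.~Farmer, \emph{A converse theorem for degree 2 elements of the Selberg class with restricted gamma factor}, arXiv preprint (2021).

\bibitem{Kakutani}
S.~Kakutani, \emph{On equivalence of infinite product measures}, Ann. of Math. (2) \textbf{49} (1948), 214--224.

\bibitem{Serre}
J.-P. Serre, \emph{Trees}, Springer, 1980.

\bibitem{Weil}
A.~Weil, \emph{\"Uber die Bestimmung Dirichletscher Reihen durch Funktionalgleichungen}, Math. Ann. \textbf{168} (1967), 149--156.

\bibitem{Zhang}
P.~Zhang, \emph{Twisting-free converse theorems for $\Gamma_0(32)$ and $\Gamma_0(36)$}, arXiv:2611.00850 (2026).

\end{thebibliography}

\end{document}
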